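\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spann}{span}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\oX}{\overline X}
\newcommand{\oT}{\overline T}
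\newcommand{\li}{{\bullet}}
\newcommand{\pa}[1]{[#1]}

\newcommand{\diamondgraph}{%
\draw (0,0)--(2,0)--(3,.6)--(4,0)--(6,0) (2,0)--(3,-.6)--(4,0);
\foreach \x/\y in {0/0,1/0,2/0,3/.6,3/-.6,4/0,5/0,6/0} \fill (\x,\y) circle (1.6pt);}
\newcommand{\hexagongraph}{%
\draw (0,0)--(2,0)--(3,.6)--(4,.3)--(5,0)--(4,-.3)--(3,-.6)--(2,0) (3,.6)--(4,.9) (3,-.6)--(4,-.9);
\foreach \x/\y in {0/0,1/0,2/0,3/.6,3/-.6,4/.9,4/.3,4/-.3,4/-.9,5/0} \fill (\x,\y) circle (1.6pt);}

\title{The 2D2 subfactor from a two-colored square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives a short proof, with no computer calculation, of the theorem of Morrison and Penneys that exactly one subfactor planar algebra has principal graph 2D2.
The dual even half is generated by two Fibonacci objects, whose action on the odd vertices is described by a square.
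Existence and uniqueness both reduce to finding one unitary matrix, with blocks of size at most $2$, on paths in this square.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Subfactor planar algebras are now classified up to index $5\frac14$ \cite{AMP}.
The combinatorial part of such a classification leaves a short list of candidate principal graphs, and each of them needs its own existence and uniqueness theorem.
Among the candidates at index $3+\sqrt5$ are the graphs
$$
2D2=\begin{tikzpicture}[baseline=-.1cm,x=.5cm,y=.6cm]\diamondgraph\end{tikzpicture}\,,
\qquad
\Lambda=\begin{tikzpicture}[baseline=-.1cm,x=.5cm,y=.6cm]\hexagongraph
\draw[red,thick,densely dotted] (4,.3)--(4,-.3);\end{tikzpicture}\,,
\qquad
\Lambda'=\begin{tikzpicture}[baseline=-.1cm,x=.5cm,y=.6cm]\hexagongraph
\draw[red,thick,densely dotted] (4,.9) .. controls (6,.9) and (6,-.9) .. (4,-.9);\end{tikzpicture}.
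$$
They are rooted on the left.
A dotted line joins two mutually dual vertices, and all other even vertices are self-dual.
Thus the two univalent vertices at depth $4$ are self-dual in $\Lambda$, and dual to each other in $\Lambda'$.

We give new proofs of the two main theorems of Morrison and Penneys \cite{MP}.

\begin{thm}\label{thm:Main}
Up to isomorphism, exactly one subfactor planar algebra has principal graphs $(2D2,\Lambda)$.
\end{thm}

\begin{thm}\label{thm:Others}
No subfactor planar algebra has principal graphs $(2D2,\Lambda')$ or $(2D2,2D2)$.
In fact, if the principal graph is 2D2, then the dual graph is $\Lambda$.
\end{thm}

The proof in \cite{MP} finds a $3$-box in the graph planar algebra of 2D2, and derives $2$-strand jellyfish relations from computer calculations in the $n$-box spaces for $3\le n\le6$.
(That article also contains an independent uniqueness result for the graph 4442, which we do not treat.)
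Izumi obtains existence by solving the Cuntz algebra equations for a $3^{\bbZ/4\bbZ}$ subfactor and de-equivariantizing \cite{Izu}.
Edie-Michell, Izumi and Penneys show that the principal even half is determined by its fusion rules, using skein theory and an analysis of the center \cite{EIP}.

We work instead with the dual even half.
It is known to be generated by two objects $\sigma,\tau$ with
$$
\sigma^2\cong1\oplus\sigma,\qquad \tau^2\cong1\oplus\tau,\qquad \sigma\tau\sigma\cong\tau\sigma\tau,
$$
and the literature on this category is the closest to the present article.
It appears in Liu's classification of composites of $A_4$ subfactors \cite{Liu}, which proceeds by solving equations in graph planar algebras.
Its presentation by a unitary $U:\sigma\tau\sigma\to\tau\sigma\tau$ with jellyfish relations is due to Izumi, Morrison and Penneys \cite{IMP}.
Recently He and Liu constructed it directly from its regular action, together with analogues for other Coxeter groups, and proved its uniqueness without assuming unitarity \cite{HL1,HL2}.
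To pass from the category to Theorems \ref{thm:Main} and \ref{thm:Others}, one must still construct and classify the module category of odd vertices, and exclude the pair $(2D2,2D2)$.
Grossman \cite{Gro} studies such module categories, starting from the known subfactors.

Our main point is that this module category is small enough to do everything at once.
It has four simple objects, and on it $U$ is a matrix with twenty nonzero entries, in blocks of size $1$ and $2$.
The symmetry of a hexagon and two scalar equations determine this unitary up to gauge, which gives uniqueness.
An eight-line table verifies the one remaining relation, and a $1$-strand jellyfish argument then constructs the category and its module together.
The second new ingredient is an orientation argument for three $2\times2$ matrices, which excludes $(2D2,2D2)$.

We use none of the results quoted above.
Beyond basic facts about unitary tensor categories, we need only the standard correspondence between subfactor planar algebras and module categories, and the $F$-matrix of the Fibonacci category.
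We do borrow several ideas.
Using the fusion graph of a module category for a graph planar algebra embedding comes from \cite{GMPPS}, and the jellyfish algorithm comes from \cite{Big,BMPS}.
Relation \eqref{eq:R2} below is an analogue of two-color associativity for Soergel bimodules \cite{Eli}, and our evaluation of trains is modelled on Libedinsky's light leaves \cite{Lib}.
Lemma \ref{lem:Angle} is a calculation of the kind used for triple point obstructions in \cite{Jon12,Sny,Pen}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}

Throughout, $\varphi=\frac{1+\sqrt5}2$ and $s=\varphi^{-1/2}$, so that $s^2+s^4=1$.
For objects, we write tensor products by juxtaposition, direct sums as sums, and $\langle c,c'\rangle=\dim\Hom(c,c')$.
Morphisms compose from right to left.

\subsection{Subfactor planar algebras and module categories}

Let $\cP_\bullet$ be an irreducible finite depth subfactor planar algebra.
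Its projections form a unitary multifusion category, made up of the principal even half $\cA$, the dual even half $\cC$, a $\cC$--$\cA$ bimodule category $\cM$, and the conjugate of $\cM$.
The strand is a simple object $X\in\cM$.
The following is the usual description of a standard invariant by a Q-system, phrased in terms of its modules; see \cite{Mug,Ost1,JP} and \cite[Section 3]{GMPPS}.

\begin{thm}\label{thm:Dictionary}
The map $\cP_\bullet\mapsto(\cC,\cM,X)$ is a bijection from isomorphism classes of irreducible finite depth subfactor planar algebras to unitary equivalence classes of triples, in which $\cC$ is a unitary fusion category, $\cM$ is an indecomposable semisimple left $\cC$-module $\mathrm C^*$-category, and $X\in\cM$ is a simple object whose internal endomorphism object $X\oX=\sum_c\langle cX,X\rangle c$ generates $\cC$.
\end{thm}

We label the odd vertices of both graphs by the simple objects $v\in\cM$.
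A simple $e\in\cA$ is joined to $v$ by $\langle Xe,v\rangle$ edges in the principal graph, and a simple $c\in\cC$ is joined to $v$ by $\langle cX,v\rangle$ edges in the dual graph.
By Frobenius reciprocity, the number of paths of length two from $v$ to $v'$ is
\begin{equation}\label{eq:TwoSteps}
\langle X\oX v,v'\rangle\ \text{ in the principal graph},\qquad
\langle v\oX X,v'\rangle\ \text{ in the dual graph}.
\end{equation}
This familiar count will identify all the graphs we meet.

\begin{lem}\label{lem:Gram}
Suppose the odd vertices are $x_0=X,y_0,y_1,x_1$, and that in one of the two graphs the paths of length two between them are counted by
$$
G_k=\begin{pmatrix}2&1&1&0\\1&4-k&k&1\\1&k&4-k&1\\0&1&1&2\end{pmatrix}.
$$
Then either $k=2$ and that graph is 2D2, or $k=1$ and it is $\Lambda$, apart from dual data.
\end{lem}
\begin{proof}
The root is adjacent only to $x_0$.
By the first row, $x_0$ has one other neighbor, which is adjacent to $y_0$ and $y_1$ but not to $x_1$.
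So $k\ge1$, and $k\le2$ by the Cauchy--Schwarz inequality.
The diagonal entries are less than $4$, so all edges are simple, and $G_k$ counts common neighbors.
If $k=2$, then $y_0$ and $y_1$ also share their second neighbor, and $x_1$ is adjacent to this vertex and to one univalent vertex.
If $k=1$, then each $y_i$ has two further neighbors, not shared with $y_{1-i}$, and exactly one of the two is adjacent to $x_1$.
\end{proof}

\subsection{Fibonacci objects and graph planar algebra embedding}\label{sec:Embedding}

An object $z$ of a unitary fusion category is \emph{Fibonacci} if $z^2=1+z$.
It generates a copy of the unique unitary Fibonacci category $\Fib$ (see \cite{Ost2}).
Concretely, there are isometries $r:1\to zz$ and $t:z\to zz$ with $rr^*+tt^*=1$ and
\begin{equation}\label{eq:F}
\begin{gathered}
(t\otimes1)r=(1\otimes t)r,\\
r\otimes1=s^2(1\otimes r)+s(1\otimes t)t,\qquad
(t\otimes1)t=s(1\otimes r)-s^2(1\otimes t)t.
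\end{gathered}
\end{equation}

Let $\Gamma$ be the following graph, whose edges have the colors $\sigma$ (solid) and $\tau$ (dashed):
$$
\Gamma=\begin{tikzpicture}[baseline=-.1cm,thick]
\node (x0) at (0,1) {$x_0$};
\node (x1) at (0,-1) {$x_1$};
\node (y0) at (-1.5,0) {$y_0$};
\node (y1) at (1.5,0) {$y_1$};
\draw (x0)--(y0) (x1)--(y1);
\draw[dashed] (x0)--(y1) (x1)--(y0);
\draw (y0) to[out=110,in=165,looseness=7] (y0);
\draw[dashed] (y0) to[out=195,in=250,looseness=7] (y0);
\draw (y1) to[out=-70,in=-15,looseness=7] (y1);
\draw[dashed] (y1) to[out=15,in=70,looseness=7] (y1);
\end{tikzpicture}.
$$
Thus $x_i$ is joined to $y_i$ by a $\sigma$-edge and to $y_{1-i}$ by a $\tau$-edge, and each $y_i$ carries one loop of each color.
Set $d(x_i)=1$ and $d(y_i)=\varphi$.
The \emph{type} of a path $\pa{v_0v_1\cdots v_n}$ is the word in $\sigma,\tau$ formed by the colors of its edges.

\begin{defn}
The $\mathrm C^*$-tensor category $\cG$ has as objects the words in $\sigma,\tau$.
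A morphism $w\to w'$ is a linear map from the span of the paths of type $w$ to the span of the paths of type $w'$ which preserves both endpoints.
Paths are orthonormal, and the tensor product is concatenation.
\end{defn}

This is a two-colored version of Jones' graph planar algebra \cite{Jon00}.
It is not evaluable, since the empty word has endomorphism algebra $\bbC^4$.

\begin{nota}
In a path, $a$ denotes either of $y_0,y_1$, and $b$ denotes the other one.
We write $\li$ for both $x_0$ and $x_1$.
In a path of positive length and known type, the adjacent vertex determines which is meant.
\end{nota}

For each color $z$, define $r:\emptyset\to zz$ and $t:z\to zz$ in $\cG$ by
\begin{equation}\label{eq:rt}
\begin{gathered}
r\pa{\li}=\pa{\li a\li},\qquad r\pa{a}=s^2\pa{a\li a}+s\pa{aaa},\\
t\pa{\li a}=\pa{\li aa},\qquad t\pa{a\li}=\pa{aa\li},\qquad t\pa{aa}=s\pa{a\li a}-s^2\pa{aaa}.
\end{gathered}
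\end{equation}

We recall how $\cG$ relates to module categories (cf.\ \cite[Section 3]{GMPPS}).
Let $\cN$ be the semisimple $\mathrm C^*$-category whose simple objects are the vertices of $\Gamma$.
Let each color $z$ act on $\cN$ by sending a vertex to the sum of its $z$-neighbors.
Then $\cG(w,w')$ is the space of natural transformations between the functors $w$ and $w'$, so any tensor $*$-subcategory of $\cG$ acts on $\cN$.

Conversely, suppose that a unitary fusion category $\cC$ is generated by Fibonacci objects $\sigma,\tau$, which act on a module $\mathrm C^*$-category $\cM$ with fusion graph $\Gamma$.
Choose an isometry $v\to zv'$ for each oriented $z$-edge $\pa{vv'}$.
Composing these isometries identifies the paths of type $w$ from $v$ to $v'$ with an orthonormal basis of $\cM(v,wv')$.
Composition with $f\otimes1_{v'}$ then defines linear maps
$$
\Phi:\cC(w,w')\to\cG(w,w').
$$
They form a tensor $*$-functor, which is just the action of $\cC$ on $\cM\simeq\cN$ written in coordinates.
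It is faithful, since nonzero objects of $\cC$ act by nonzero functors.

We may arrange that $\Phi$ sends $r,t$ to the morphisms \eqref{eq:rt}.
Indeed, the $z$-edges of $\Gamma$ form two components, each with vertices $x$ and $y\cong zx$.
Identify $y$ with $zx$ by a unitary, and choose the isometries $1$, $r\otimes1_x$ and $t\otimes1_x$ for $\pa{yx}$, $\pa{xy}$ and $\pa{yy}$.
Then \eqref{eq:F} becomes \eqref{eq:rt}.

The same calculation, for $\Fib$ acting on two copies of itself, shows that \eqref{eq:rt} defines a tensor $*$-functor from the powers of $z$ in $\Fib$ to $\cG$.
We write $\Fib_z\subset\cG$ for its image.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The dual graph}\label{sec:Dual}

In this section $\cP_\bullet$ is any subfactor planar algebra with principal graph
$$
\begin{tikzpicture}[baseline=-.1cm,x=1.3cm,y=.8cm]\diamondgraph
\node[above] at (0,0) {$1$};\node[above] at (1,0) {$x_0=X$};\node[above] at (2,0) {$\eta$};
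\node[above] at (3,.6) {$y_0$};\node[below] at (3,-.6) {$y_1$};
\node[above] at (4,0) {$\eta'$};\node[above] at (5,0) {$x_1$};\node[above] at (6,0) {$\alpha$};
\end{tikzpicture}.
$$
The modulus is $\delta=\sqrt2\,\varphi$, so $\delta^2=1+\varphi^3=3+\sqrt5$.
The dimensions at depths $0,\dots,6$ are $1,\delta,\varphi^3,\delta\varphi,\varphi^3,\delta,1$.
Duality preserves depth, so the even vertices are self-dual.

\begin{lem}\label{lem:Fusion}
We have $\alpha\eta=\eta'$ and $\langle\alpha,\overline{y_i}y_i\rangle=0$.
Apart from dual data, the dual graph is 2D2 or $\Lambda$.
\end{lem}
\begin{proof}
Since $\alpha$ is invertible, $\eta\alpha$ is simple of dimension $\varphi^3$.
As $X\eta\alpha$ contains $X\alpha=x_1$, we get $\eta\alpha=\eta'$, and taking duals gives $\alpha\eta=\eta'$.
The object $\overline{y_i}y_i\in\cA$ has dimension $2\varphi^4=1+3\varphi^3$.
Since $\varphi^3$ is irrational, it has exactly one invertible summand, which is $1$.

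We know $x_0\eta=x_0+y_0+y_1$ and $x_1\eta=X\eta'=x_1+y_0+y_1$.
Put $k=\langle y_0\eta,y_1\rangle$.
Frobenius reciprocity and the dimension count $\varphi^4=2+3\varphi$ give
$$
y_i\eta=x_0+x_1+(3-k)y_i+ky_{1-i}.
$$
So $\oX X=1+\eta$ acts by the matrix $G_k$.
Now apply \eqref{eq:TwoSteps} and Lemma \ref{lem:Gram}.
\end{proof}

\subsection{The pair $(2D2,2D2)$}

Let $P_i$ be the projection onto the summand $y_i$ of $X\oX X=2x_0+y_0+y_1$, and put $T=P_0-P_1$.
Then $T^2$ is the Jones--Wenzl projection $f^{(3)}$ and $\Tr(T)=0$, so $T$ is orthogonal to Temperley--Lieb.
Hence every closed diagram containing exactly one $T$ vanishes.
Since the $2$-box spaces are Temperley--Lieb, $T$ is also uncappable.

Conjugation $f\mapsto\overline f$, which reflects a diagram from left to right, is antilinear, preserves composition and adjoints, and reverses tensor products.
It takes $T$ to $\oT\in\End(\oX X\oX)$, which is also the rotation of $T$ by $\pi$, as $T=T^*$.
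We write $\tr$ for the ordinary trace of a linear operator.

\begin{lem}\label{lem:Angle}
On the $2$-dimensional space $\Hom(\eta',\oX X\oX X)$, the elements $S=\oT\otimes1$ and $S'=1\otimes T$ act as traceless self-adjoint unitaries, and $|\tr(SS')|\le2\varphi^{-3}$.
\end{lem}
\begin{proof}
Put $H_e=\Hom(e,\oX X\oX X)$.
For $e=1,\eta,\eta'$ these spaces have dimensions $2,4,2$.
The range of $1\otimes P_i$ on $H_e$ is $\Hom(e,\oX y_i)$, of dimension $0,1,1$ respectively.
The same holds for $\overline{P_i}\otimes1$ by conjugation.
This proves the first claim, and shows that $S$ and $S'$ vanish on $H_1$.
As $T$ is uncappable,
$$
0=\Tr(SS')=\varphi^3\bigl(\tr_{H_\eta}(SS')+\tr_{H_{\eta'}}(SS')\bigr).
$$
So it suffices to bound the trace on $H_\eta$.

Let $E_1,E_2,E_3\in H_\eta$ be obtained from an isometry $\eta\to\oX X$ by inserting a cup on the left, in the middle, and on the right.
Then $\langle E_i,E_j\rangle$ is $\delta$, $1$ or $0$ according as $|i-j|$ is $0$, $1$ or $2$.
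In particular the $E_i$ are independent.
Let $\xi$ be a unit vector orthogonal to all three, and put
$$
\zeta=E_1-\delta E_2+(\delta^2-1)E_3,\qquad \zeta'=(\delta^2-1)E_1-\delta E_2+E_3.
$$
These vectors have the same norm, and $\zeta\perp E_1,E_2$.
Therefore
$$
\langle\zeta,\zeta'\rangle=\langle\zeta,E_3\rangle=\frac{\|\zeta\|^2}{\delta^2-1}=\varphi^{-3}\|\zeta\|^2.
$$

The operator $S$ has rank $2$ and kills $E_1,E_2$, so it is a traceless self-adjoint unitary on $\spann\{\xi,\zeta\}$.
Also $\langle S\zeta,\zeta\rangle=0$, being a combination of closed diagrams with one $T$.
Hence $S=|\xi\rangle\langle\hat\zeta|+|\hat\zeta\rangle\langle\xi|$ for a unit vector $\hat\zeta\in\bbC\zeta$.
In the same way $S'=|\xi\rangle\langle\hat\zeta'|+|\hat\zeta'\rangle\langle\xi|$ for a unit vector $\hat\zeta'\in\bbC\zeta'$.
So $\tr_{H_\eta}(SS')=2\operatorname{Re}\langle\hat\zeta,\hat\zeta'\rangle$, which is at most $2\varphi^{-3}$ in absolute value.
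\end{proof}

\begin{prop}\label{prop:NotSelfDual}
The dual graph is not 2D2.
\end{prop}
\begin{proof}
Suppose it is.
The Hilbert space $V=\Hom(\alpha,\oX X\oX X\oX X)$ has dimension $2$.
For $1\le j\le4$, let $T_j$ be the self-adjoint operator on $V$ which applies $T$ or $\oT$, as the shading dictates, to the strands $j,j+1,j+2$.

Since $\alpha\oX X=\alpha+\eta'$, bending down the last two strands identifies $V$ with $\Hom(\eta',\oX X\oX X)$, and $T_1,T_2$ with $S,S'$.
Bending down the first and last strands instead identifies $V$ with $\Hom(x_1\oX,X\oX X\oX)$, and $T_2,T_3$ with $T\otimes1,1\otimes\oT$.
Here $x_1\oX$ is the sum of the vertices at depths $4$ and $6$ of the dual graph, and only the first contributes.
We may thus apply Lemma \ref{lem:Angle} both to $\cP_\bullet$ and to its dual.
Let $W$ be the $3$-dimensional real space of traceless self-adjoint operators on $V$, with inner product $(A,B)=\frac12\tr(AB)$.
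We find that $T_1,T_2,T_3$ are unit vectors in $W$, and
$$
|(T_1,T_2)|,\ |(T_2,T_3)|\ \le\ \varphi^{-3}<\tfrac12.
$$

Conjugation, together with a unitary $\alpha\cong\overline\alpha$, gives an antiunitary $J$ on $V$ with $JT_jJ^{-1}=T_{5-j}$.
So $T_1$ and $T_4$ are commuting involutions.
The joint eigenspaces on which they agree are the spaces $\Hom(\alpha,\overline{y_i}y_i)$, which vanish by Lemma \ref{lem:Fusion}.
Hence $T_4=-T_1$.
The isometry $\operatorname{Ad}J$ of $W$ therefore negates $T_1$ and exchanges $T_2$ with $T_3$.
In particular $(T_1,T_3)=-(T_1,T_2)$.
The Gram matrix of $T_1,T_2,T_3$ is thus strictly diagonally dominant, so these vectors are a basis of $W$, and $\det(\operatorname{Ad}J)=+1$.

But every antiunitary reverses the orientation of $W$.
Indeed, unitaries act by rotations, while entrywise complex conjugation fixes two Pauli matrices and negates the third.
This is a contradiction.
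\end{proof}

\subsection{The dual even half}

\begin{thm}\label{thm:DualHalf}
The dual graph is $\Lambda$.
There are Fibonacci objects $\sigma,\tau\in\cC$ acting on $\cM$ with fusion graph $\Gamma$, and the six simple objects of $\cC$ are $1,\sigma,\tau,\sigma\tau,\tau\sigma$ and $\sigma\tau\sigma\cong\tau\sigma\tau$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:Fusion} and Proposition \ref{prop:NotSelfDual}, the dual graph is $\Lambda$ apart from dual data.
So the simple objects of $\cC$ have dimensions $1,\varphi,\varphi,\varphi^2,\varphi^2,\varphi^3$.
Those of dimension $\varphi$ are the univalent vertices at depth $4$.
Call them $\sigma$ and $\tau$, where $\sigma x_0=y_0$ and $\tau x_0=y_1$.

The complement of $1$ in $\sigma\overline\sigma$ is self-dual of dimension $\varphi<2$, so it is $\sigma$ or $\tau$.
Thus one of $\sigma,\tau$ is self-dual, and hence both are.
If $\sigma^2=1+\tau$, then $\sigma\tau$ contains $\sigma$ with a complement of dimension $1$.
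That complement can only be $1$, which is impossible as $\tau\ne\overline\sigma$.
So $\sigma$ is Fibonacci, and likewise $\tau$.

It follows that $\sigma y_0=x_0+y_0$.
By Frobenius reciprocity $\sigma x_1$ contains neither $x_0$ nor $y_0$.
Its dimension then forces $\sigma x_1=y_1$, and so $\sigma y_1=x_1+y_1$.
The same argument applies to $\tau$, so the fusion graph is $\Gamma$.

Next, $\langle\sigma\tau,\sigma\tau\rangle=\langle\sigma^2,\tau^2\rangle=1$, so $\sigma\tau$ and its dual $\tau\sigma$ are simple.
They are distinct, because $\sigma\tau x_0=x_1+y_1$ and $\tau\sigma x_0=x_1+y_0$.
This gives the dual data of $\Lambda$.
Finally,
$$
\langle\sigma\tau\sigma,\sigma\tau\sigma\rangle=\langle\sigma^2\tau,\tau\sigma^2\rangle=\langle\tau+\sigma\tau,\tau+\tau\sigma\rangle=1.
$$
So $\sigma\tau\sigma$ is the simple object of dimension $\varphi^3$, and by symmetry so is $\tau\sigma\tau$.
\end{proof}

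%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The generator}\label{sec:Generator}

We now look for a unitary $U\in\cG(\sigma\tau\sigma,\tau\sigma\tau)$ satisfying
\begin{align}
(1\otimes U)(r\otimes1\otimes1)&=(U^*\otimes1)(1\otimes1\otimes r)
&&\text{in }\cG(\tau\sigma,\sigma\tau\sigma\tau),\tag{R1}\label{eq:R1}\\
(1\otimes U)(t\otimes1\otimes1)&=(U^*\otimes1)(1\otimes1\otimes t)\,U
&&\text{in }\cG(\sigma\tau\sigma,\sigma\tau\sigma\tau),\tag{R2}\label{eq:R2}
\end{align}
and also the relations (R1$'$) and (R2$'$) obtained by exchanging $\sigma$ with $\tau$ and $U$ with $U^*$.
We call such a unitary a \emph{solution}.

\subsection{Rotations}

\begin{lem}\label{lem:Hexagon}
A morphism $U\in\cG(\sigma\tau\sigma,\tau\sigma\tau)$ satisfies \eqref{eq:R1} and \textup{(R1$'$)} if and only if there are real numbers $\epsilon_a,\kappa_a$ and complex numbers $\lambda_a$, for $a\in\{y_0,y_1\}$, such that
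\begin{align*}
U\pa{aaaa}&=\epsilon_a\pa{aaaa}, & U\pa{\li aa\li}&=\kappa_a\pa{\li bb\li},\\
U\pa{\li aaa}&=\lambda_b\pa{\li b\li a}, & U\pa{\li a\li b}&=\lambda_a\pa{\li bbb},\\
U\pa{aaa\li}&=\overline{\lambda_b}\pa{a\li b\li}, & U\pa{a\li b\li}&=\overline{\lambda_b}\pa{aaa\li},\\
U\pa{a\li bb}&=s\overline{\lambda_a}\pa{a\li bb}+s^2\kappa_a\pa{aa\li b}, &
U\pa{aa\li b}&=s^2\kappa_b\pa{a\li bb}+s\lambda_b\pa{aa\li b}.
\end{align*}
\end{lem}
\begin{proof}
The entries of $U$ are indexed by \emph{hexagons}, that is, closed paths $(v_0,\dots,v_5)$ of type $\sigma\tau\sigma\tau\sigma\tau$.
With $d_j=d(v_j)$, write the coefficient of $\pa{v_0v_5v_4v_3}$ in $U\pa{v_0v_1v_2v_3}$ as
$$
\sqrt{d_1d_2d_4d_5}\;u(v_0,\dots,v_5).
$$
By \eqref{eq:rt}, the coefficient of $\pa{vv'v}$ in $r\pa v$ is $s\sqrt{d(v')/d(v)}$.
So the entries of the two sides of \eqref{eq:R1} from $\pa{v_1v_2v_3}$ to $\pa{v_1v_0v_5v_4v_3}$ are $s\sqrt{d_0d_2d_4d_5}$ times
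$$
u(v_0,v_1,v_2,v_3,v_4,v_5)\qquad\text{and}\qquad\overline{u(v_1,v_0,v_5,v_4,v_3,v_2)}.
$$
Thus \eqref{eq:R1} says that the reflection $j\mapsto1-j$ of $\bbZ/6\bbZ$ conjugates $u$.
Symmetrically, (R1$'$) says the same of $j\mapsto-1-j$.
Together they say that $u$ is invariant under even rotations, and is conjugated by the three reflections through midpoints of edges.

In a hexagon, each $\li$ lies between $y_0$ and $y_1$, and every edge not meeting a $\li$ is a loop.
So there are zero or two $\li$'s, and as a cyclic word the hexagon is one of the following.
\begin{itemize}
\item $aaaaaa$. It is fixed by the reflections, so $u=\varphi^{-2}\epsilon_a$ with $\epsilon_a$ real.
\item $\li aa\li bb$, where the loop at $a$ has color $\tau$ and the loop at $b$ has color $\sigma$.
It is determined by $a$ up to even rotation, and is fixed by a reflection.
So $u=\varphi^{-2}\kappa_a$ with $\kappa_a$ real.
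\item $\li a\li bbb$. It is determined up to even rotation by $a$ and the parity of the position of $a$, and the reflections change this parity.
So $u=\varphi^{-3/2}\lambda_a$ if the position is odd, and $u=\varphi^{-3/2}\overline{\lambda_a}$ if it is even.
\end{itemize}
Conversely, any such $u$ has the required symmetries.
Restoring the factors $\sqrt{d_1d_2d_4d_5}$ gives the stated formulas.
\end{proof}

\subsection{The solution}

\begin{defn}\label{defn:U}
Put $m=1$ if $a=y_0$, and $m=-1$ if $a=y_1$.
Let $U_0$ be the case $\epsilon_a=1$, $\kappa_a=-1$, $\lambda_a=m$ of Lemma \ref{lem:Hexagon}:
\begin{align*}
U_0\pa{aaaa}&=\pa{aaaa}, & U_0\pa{\li aa\li}&=-\pa{\li bb\li},\\
U_0\pa{\li aaa}&=-m\pa{\li b\li a}, & U_0\pa{\li a\li b}&=m\pa{\li bbb},\\
U_0\pa{aaa\li}&=-m\pa{a\li b\li}, & U_0\pa{a\li b\li}&=-m\pa{aaa\li},\\
U_0\pa{a\li bb}&=sm\pa{a\li bb}-s^2\pa{aa\li b}, &
U_0\pa{aa\li b}&=-s^2\pa{a\li bb}-sm\pa{aa\li b}.
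\end{align*}
\end{defn}

\begin{prop}\label{prop:Solution}
$U_0$ is a solution.
\end{prop}
\begin{proof}
As a matrix indexed by strings in $y_0,y_1,\li$, the morphism $U_0$ is real and symmetric, and its square is the identity.
So it is unitary, and $U_0^*$ is given by the same formulas.
Since \eqref{eq:rt} also reads the same in both colors, (R2$'$) is the same identity as \eqref{eq:R2}.
By Lemma \ref{lem:Hexagon}, it remains to check that
$$
(U_0\otimes1)(1\otimes U_0)(t\otimes1\otimes1)=(1\otimes1\otimes t)U_0.
$$
In each row of the following table, applying $U_0\otimes1$ to the second entry gives the third.
{\small
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
p&(1\otimes U_0)(t\otimes1\otimes1)\,p&(1\otimes1\otimes t)U_0\,p\\ \hline
\pa{aaaa}&-sm\pa{a\li b\li a}-s^2\pa{aaaaa}&s\pa{aaa\li a}-s^2\pa{aaaaa}\\
\pa{\li aa\li}&-m\pa{\li a\li b\li}&-\pa{\li bbb\li}\\
\pa{\li aaa}&\pa{\li aaaa}&-m\pa{\li b\li aa}\\
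\pa{\li a\li b}&-s^2\pa{\li a\li bb}-sm\pa{\li aa\li b}&-s^2m\pa{\li bbbb}+sm\pa{\li bb\li b}\\
\pa{aaa\li}&-s\pa{a\li bb\li}+s^2m\pa{aa\li b\li}&-m\pa{a\li bb\li}\\
\pa{a\li b\li}&-m\pa{aaaa\li}&-m\pa{aaaa\li}\\
\pa{a\li bb}&sm\pa{aa\li bb}-s^2\pa{aaa\li b}&-s^3m\pa{a\li bbb}-s^2\pa{aa\li bb}+s^2m\pa{a\li b\li b}\\
\pa{aa\li b}&sm\pa{a\li bbb}+s^4\pa{aa\li bb}+s^3m\pa{aaa\li b}&s^4\pa{a\li bbb}-sm\pa{aa\li bb}-s^3\pa{a\li b\li b}
\end{array}
$$
}%
Six rows use only $m^2=1$.
The fifth also uses $s^2+s^4=1$, and the last uses its consequences $s^2-s^6=s^4$ and $s^3+s^5=s$.
\end{proof}

For a phase $\theta$, let $D$ multiply a path by $\theta$ for each step from $x_0$ to $y_0$, and by $\overline\theta$ for each step from $y_0$ to $x_0$.
We call the automorphism $f\mapsto DfD^*$ of $\cG$ a \emph{gauge transformation}.
It fixes $r$ and $t$, so it preserves solutions.
In the setting of Section \ref{sec:Embedding}, it amounts to rescaling two of the chosen isometries.

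\begin{prop}\label{prop:OnlySolution}
Every solution is carried to $U_0$ by a gauge transformation.
\end{prop}
\begin{proof}
Write a solution $U$ as in Lemma \ref{lem:Hexagon}.
Unitarity gives $|\lambda_a|=|\kappa_a|=1$ and $\lambda_a\kappa_b+\kappa_a\lambda_b=0$.
Apply $(U\otimes1)(1\otimes U)(t\otimes1\otimes1)=(1\otimes1\otimes t)U$ to the paths $\pa{\li aa\li}$ and $\pa{\li aaa}$.
We obtain
$$
\lambda_a\overline{\lambda_b}=\kappa_a\qquad\text{and}\qquad\epsilon_a\lambda_b=\lambda_b.
$$
So $\epsilon_a=1$, and $\kappa_b=\overline{\kappa_a}=\kappa_a$.
It follows that $\lambda_b=-\lambda_a$, and then $\kappa_a=-1$.
The formula for $U\pa{\li a\li b}$ shows that a gauge transformation multiplies $\lambda_a$ by $\overline\theta$, so we can make $\lambda_{y_0}=1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Evaluation and principal graphs}

From now on $U=U_0$.
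Let $\cD^\circ\subset\cG$ be the linear tensor $*$-subcategory generated by $U$ and by the morphisms $r,t$ of both colors.

\subsection{1-strand jellyfish relations}

A \emph{train} is a composite of morphisms of the forms $U\otimes1_w$, $U^*\otimes1_w$ and $1_w\otimes f\otimes1_{w'}$, where $f$ lies in $\Fib_\sigma$ or $\Fib_\tau$.
In other words, it is a diagram in which every $U$ and $U^*$ touches the left region.

\begin{lem}\label{lem:Trains}
Every morphism of $\cD^\circ$ is a linear combination of trains.
\end{lem}
\begin{proof}
The span of the trains is closed under composition, adjoints, and adding strands on the right.
By \eqref{eq:R1}, \eqref{eq:R2} and $rr^*+tt^*=1$, it contains
$$
1_\sigma\otimes U=(U^*\otimes1)\bigl((1\otimes1\otimes r)(r^*\otimes1\otimes1)+(1\otimes1\otimes t)\,U\,(t^*\otimes1\otimes1)\bigr).
$$
Exchanging colors and taking adjoints, we see that it contains $1_\tau\otimes U^*$, $1_\sigma\otimes U^*$ and $1_\tau\otimes U$ too.
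So it is closed under adding strands on the left, and hence under tensor products.
\end{proof}

Call a word \emph{short} if it is alternating and has length at most $3$.
There are seven short words.

\begin{lem}\label{lem:Short}
In $\cD^\circ$, or in any unitary fusion category with Fibonacci objects $\sigma,\tau$ and a unitary $U:\sigma\tau\sigma\to\tau\sigma\tau$, every word is an orthogonal direct sum of short words, by isometries built from $r,t,U,U^*$.
\end{lem}
\begin{proof}
By induction it suffices to treat $ez$, where $e$ is short, $z$ is a color, and $ez$ is not short.
After applying $U$ or $U^*$ if necessary, we have $e=qz$.
Then $1_q\otimes r$ and $1_q\otimes t$ split $ez$ as $q+qz$.
\end{proof}

\begin{thm}\label{thm:Evaluable}
For short words $e,e'$, the space $\cD^\circ(e,e')$ is spanned by the identity if $e=e'$, is spanned by $U$ or $U^*$ if $\{e,e'\}=\{\sigma\tau\sigma,\tau\sigma\tau\}$, and is zero otherwise.
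In particular, $\cD^\circ$ is evaluable.
\end{thm}
\begin{proof}
We define subspaces $L(e,w)\subset\cG(e,w)$, for $e$ short and $w$ arbitrary, by induction on the length of $w$.
They will always satisfy
\begin{equation}\label{eq:Convention}
L(\sigma\tau\sigma,w)=L(\tau\sigma\tau,w)\,U.
\end{equation}
Let $L(\emptyset,\emptyset)$ be the scalar multiples of the identity, and let $L(e,\emptyset)=0$ for $e\ne\emptyset$.
Given a color $z$, let $q$ range over the three words for which $qz$ is short.
The words $qz^l$ with $l\in\{0,1\}$ are distinct, and they are all the short words except one of length $3$.
So by \eqref{eq:Convention} it is enough to define $L(qz^l,wz)$, and we define it by the case $n=1$ of
\begin{equation}\label{eq:Leaves}
L(qz^l,wz^n)=\spann\left\{(\beta\otimes1_{z^n})(1_q\otimes g)\ \middle|\
\begin{array}{l}i\in\{0,1\},\ \beta\in L(qz^i,w),\\ g\in\Fib_z(z^l,z^{i+n})\end{array}\right\}.
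\end{equation}
Then \eqref{eq:Leaves} holds for all $n\ge0$.
For $n=0$, this is because $1$ and $z$ are distinct simple objects of $\Fib$.
The step from $n$ to $n+1$ holds because every $g:z^l\to z^{i+n+1}$ in $\Fib$ is a sum of composites $(g_1\otimes1_z)g_2$, with $g_1:z^j\to z^{i+n}$, $g_2:z^l\to z^{j+1}$ and $j\in\{0,1\}$.

For short $e'$, the spaces $L(e,e')$ are the ones described in the theorem.
Indeed, write $e'=wz$.
By induction, the only nonzero terms in the definition of $L(qz^l,wz)$ have $q=w$, $i=0$ and $\beta$ a scalar.
Then $l=1$ and $g$ is a scalar.
The remaining short word is covered by \eqref{eq:Convention}.

Call $h:w\to w'$ \emph{good} if $hL(e,w)\subset L(e,w')$ for all short $e$.
By the previous paragraph, $U$ and $U^*$ are good.
For $f$ in $\Fib_z$, the morphism $1_w\otimes f$ is good, since it replaces $g$ by $(1_{z^i}\otimes f)g$ in \eqref{eq:Leaves}.
If $h$ is good, then so is $h\otimes1_z$, since it replaces $\beta$ by $h\beta$.
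Hence all trains are good, and by Lemma \ref{lem:Trains} so is every morphism of $\cD^\circ$.
For $h\in\cD^\circ(e,e')$ we conclude that $h=h\,1_e\in L(e,e')$.
\end{proof}

\subsection{The principal graphs}

\begin{thm}\label{thm:Exists}
There is a subfactor planar algebra with principal graph 2D2.
\end{thm}
\begin{proof}
Let $\cD$ be the completion of $\cD^\circ$ under direct sums and subobjects.
By Lemma \ref{lem:Short} and Theorem \ref{thm:Evaluable}, it is a semisimple $\mathrm C^*$-tensor category whose simple objects are $1,\sigma,\tau,\sigma\tau,\tau\sigma$ and $\rho=\sigma\tau\sigma$.
It is rigid, because $\sigma$ and $\tau$ are self-dual in $\Fib_\sigma$ and $\Fib_\tau$.
So $\cD$ is a unitary fusion category.
It acts on $\cN$, and this module is indecomposable since $\Gamma$ is connected.

Reading off paths in $\Gamma$, we find that $1$ and $\rho$ are the only simple objects $c$ for which $cx_0$ contains $x_0$, and that
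$$
\rho x_i=x_i+y_0+y_1,\qquad \rho y_i=x_0+x_1+y_i+2y_{1-i}.
$$
So for $X=x_0$ we have $X\oX=1+\rho$.
Both $\sigma\rho$ and $\tau\rho$ contain $\rho$, so $\rho^2$ contains $\sigma$ and $\tau$, and $X\oX$ generates $\cD$.
By Theorem \ref{thm:Dictionary}, the triple $(\cD,\cN,x_0)$ comes from a subfactor planar algebra.
The matrix of $1+\rho$ on $x_0,y_0,y_1,x_1$ is $G_2$, so the principal graph is 2D2 by \eqref{eq:TwoSteps} and Lemma \ref{lem:Gram}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:Main} and \ref{thm:Others}]
Theorem \ref{thm:Others} is contained in Theorem \ref{thm:DualHalf}.
Together with Theorem \ref{thm:Exists}, it gives the existence statement in Theorem \ref{thm:Main}.

For uniqueness, let $\cP_\bullet$ have principal graph 2D2, and let $(\cC,\cM,x_0)$ be its triple.
Theorem \ref{thm:DualHalf} and Section \ref{sec:Embedding} provide the faithful functor $\Phi$, which preserves $r$ and $t$.
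Choose a unitary $\widetilde U:\sigma\tau\sigma\to\tau\sigma\tau$ in $\cC$.
The constant path is the only path of type $\sigma\tau\sigma$, or of type $\tau\sigma\tau$, from $y_0$ to $y_0$.
So after multiplying $\widetilde U$ by a phase, we may assume that $\Phi(\widetilde U)$ and its adjoint fix $\pa{y_0y_0y_0y_0}$.

In $\cC$ we have $\sigma\tau\sigma\tau\cong\tau\sigma\tau\tau\cong\tau\sigma+\sigma\tau\sigma$.
Hence each of \eqref{eq:R1} and \eqref{eq:R2}, written for $\widetilde U$, compares two isometries in a $1$-dimensional space, and holds up to a phase.
Apply $\Phi$, and take the entry between constant paths at $y_0$.
Both sides of \eqref{eq:R1} give $s$, and both sides of \eqref{eq:R2} give $-s^2$.
So the phases are $1$.
The same argument proves (R1$'$) and (R2$'$), so $\Phi(\widetilde U)$ is a solution.
By Proposition \ref{prop:OnlySolution}, we may rescale the edge isometries so that $\Phi(\widetilde U)=U_0$.

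By Lemma \ref{lem:Short} and Theorem \ref{thm:DualHalf}, the morphisms $r,t,\widetilde U$ and their adjoints generate all morphisms of $\cC$ between words.
So the image of $\Phi$ is exactly $\cD^\circ$, and $\Phi$ extends to a unitary tensor equivalence $\cC\simeq\cD$.
Since $\Phi$ is the action on $\cM$ written in coordinates, the triple $(\cC,\cM,x_0)$ is equivalent to $(\cD,\cN,x_0)$.
By Theorem \ref{thm:Dictionary}, $\cP_\bullet$ is isomorphic to the planar algebra of Theorem \ref{thm:Exists}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
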